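# The units of algebraic K-theory and the square root of two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Zariski sheaf $gl_1K$, localized at any prime, in terms of additive K-theory. For every commutative ring $S$ and every prime $p$, the 2-connective covers of $gl_1K(S)$ and $K(S)$ are naturally $p$-locally equivalent. The $k$-invariant attaching the remaining two homotopy sheaves has order exactly two, and is given by the class of $2$ in $K_1(\mathbb Z[1/2])$. This corrects and sharpens the splitting theorem of Carmeli and Luecke: over a normal domain $k$, the sheaf $gl_1K$ splits at 1 if and only if $2$ is a square in $k$.

## 1. Introduction

Rings are commutative. We view connective K-theory $K$ as a Zariski sheaf of connective $E_\infty$-rings on affine schemes. We write $F[a,b]$ for truncations of sheaves, and $\tau_{\le n},\tau_{\ge n}$ for truncations of spectra, applied pointwise to presheaves. Put
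$$G=gl_1K,\qquad P=G[0,1],\qquad U=G[2,\infty),\qquad SK=K[2,\infty).$$
The sheaf $P$ is elementary: $\pi_0P(S)=H^0(\operatorname{Spec}S,\pm1)\times\operatorname{Pic}S$ and $\pi_1P(S)=S^\times$. So determining $G$ means determining $U$ and the $k$-invariant $\kappa:P\to\Sigma U$.

We say that $G$ *splits at 1* if $G\simeq P\oplus U$. A connective spectrum $Y$ splits at 1 if $Y\simeq\tau_{\le1}Y\oplus\tau_{\ge2}Y$.

### Previous results

Following Atiyah and Segal [AS], Adams and Priddy [AP] proved that $BSU_\otimes$ and $BSU_\oplus$ are equivalent infinite loop spaces at each prime. Finite fields are treated in [M, Ch. VIII]. Rezk's logarithm [R] compares $gl_1R$ with $R$ when $R$ is $K(1)$-local. It therefore applies to $K(S)^\wedge_p$ in the degrees where this spectrum agrees with its $K(1)$-localization.

The strongest results I know for algebraic K-theory are those of Carmeli and Luecke [CL].

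* They prove $\tau_{\ge2}gl_1(K(S)^\wedge_p)\simeq\tau_{\ge2}(K(S)^\wedge_p)$ when $S$ is $\mathbb Z$ or a finite prime field.
* Their main theorem asserts that $G$ splits at 1. It is deduced from the same assertion for $gl_1K(\mathbb Z)$.
* They leave open whether the strict unit $[\Sigma^2\mathbb Z]\in[H\mathbb Z,gl_1K(\mathbb Z)]$ is zero [CL, §5.3].

### New results

We first identify $U$ on all rings. No finiteness or regularity is assumed, and $p$ need not be invertible.

**Theorem A.** *For each prime $p$ there is an equivalence $\ell:U_{(p)}\to SK_{(p)}$ of sheaves on all affine schemes, lifting Rezk's logarithm. In particular, naturally in the ring $S$,*
$$\tau_{\ge2}\,(gl_1K(S))_{(p)}\simeq\tau_{\ge2}\,K(S)_{(p)} .$$
*Without localization, the sheaves $U$ and $SK$ are not equivalent.*

Next we compute $\kappa$. For a spectrum $Y$ and $a\in\pi_1Y=[\Sigma H\mathbb Z,\tau_{\le1}Y]$, let $e(a)$ be the composite
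$$H\mathbb Z/2\xrightarrow{\ \beta\ }\Sigma H\mathbb Z\xrightarrow{\ a\ }\tau_{\le1}Y\xrightarrow{\ \partial\ }\Sigma\tau_{\ge2}Y,$$
where $\beta$ is the Bockstein. It is natural in $Y$, additive in $a$, and zero for $a\in2\pi_1Y$.

Write $\{a\}\in K_1$ for the class of a unit $a$. The map $SK(\mathbb Z)=\tau_{\ge2}K(\mathbb Z)\to\tau_{\ge2}K(\mathbb Z[1/2])$ is a 2-local equivalence. So $e(\{2\})$ defines a map $H\mathbb Z/2\to\Sigma SK(\mathbb Z)$, and hence a map $e_2:\underline{\mathbb Z/2}\to\Sigma SK$ from the constant sheaf. Let $r:P\to\underline{\mathbb Z/2}$ be the sign of the rank.

**Theorem B.**

1. *The class $\kappa$ has order exactly two. Under the equivalence of Theorem A at $p=2$, it becomes $e_2r$. Hence, for every prime $p$,*
$$G_{(p)}\simeq\operatorname{fib}\big(P\xrightarrow{\,e_2r\,}\Sigma SK\big)_{(p)} .$$
2. *If $2$ is a square in a ring $k$, then $G$ splits at 1 on $k$-algebras.*
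3. *If $G$ splits at 1 on $k$-algebras, or if the spectrum $gl_1K(k)$ splits at 1, then $2$ is a square in $k[1/2]$.*

*Thus, if $k$ is a normal domain or contains $1/2$, then $G$ splits at 1 on $k$-algebras if and only if $2$ is a square in $k$.*

**Theorem B contradicts the main theorem of [CL] as stated.** That splitting holds after inverting $2$ in the spectra, or after adjoining $\sqrt2$ to the base. It fails over $\mathbb Z$, and already for $gl_1K(\mathbb F_3)$. Lemmas 3.1 and 3.2 give a short proof of this failure, independent of Theorem A. Remark 3.4 locates the gap in [CL].

**Corollary C.**

1. *If $S$ is a field or the ring of integers of a number field, then $gl_1K(S)$ splits at 1 if and only if $2$ is a square in $S$. For $S=\mathbb F_q$ with $q$ prime, this means $q=2$ or $q\equiv\pm1\pmod8$.*
2. *For every $\mathbb F_p$-algebra $S$, the spectrum $(gl_1K(S))_{(p)}$ is a sum of shifted Eilenberg–Mac Lane spectra.*
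3. *The strict unit $[\Sigma^2\mathbb Z]$ has infinite order.*

## 2. Conventions and quoted results

As in [CL], a cardinality bound on rings is implicit. Maps are computed in presheaves of spectra. Localizations and completions are pointwise. We write $L$ for $K(1)$-localization at $p$. It kills bounded above spectra.

Let $D=K[0,1]$. Rank and determinant identify $D(S)$ with the Picard groupoid of graded line bundles. The map $K(S)\to D(S)$ is onto on $\pi_0$ and $\pi_1$, with nil kernel on $\pi_0$. Thus $P=gl_1D$, and
$$SK\to K\to D,\qquad U\to G\to P$$
are pointwise cofibre sequences of connective spectra. Translation by $1$ identifies $\Omega^\infty SK$ with $\Omega^\infty U$. Call this presheaf of spaces $X$. It has two infinite loop structures, $\oplus$ and $\otimes$.

Let $B\subset\Omega^\infty K$ be the rank zero part. We have
$$\Omega^\infty K\simeq\underline{\mathbb Z}\times B,\qquad X\times B\mathbb G_m\xrightarrow{\ \sim\ }B,\quad(x,\mathcal L)\mapsto x+[\mathcal L]-1. \tag{2.1}$$
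The functors $\pi_0X=SK_0$ and $\pi_1X=SK_1$ commute with filtered colimits and vanish on local rings. Therefore
$$\tau_{\ge2}U\to U\ \text{ and }\ \tau_{\ge2}SK\to SK\ \text{ are equivalences after Zariski sheafification.} \tag{2.2}$$

We use the following known results.

**(F1) The logarithm** [R]. For $E_\infty$-rings $R$ there is a natural map of spectra $\log:gl_1R\to gl_1LR\to LR$. For a finite complex $W$ with even cells and $y\in\widetilde{KU}{}_p^0(W)$, it sends $1+y$ to
$$\Big(1-\frac{\psi^p}{p}\Big)\sum_{n\ge1}(-1)^{n-1}\frac{y^n}{n} \tag{2.3}$$
by [R, Thm. 1.9].

**(F2) Lichtenbaum–Quillen for $\mathbb Z[1/p]$.** The map $K(\mathbb Z[1/p])^\wedge_p\to LK(\mathbb Z[1/p])$ is a connective cover. This follows from work of Thomason, Rost–Voevodsky and Rognes–Weibel; see [CL, §2.2], which is unaffected by the gap.

Since $K(\mathbb F_p)_{(p)}=H\mathbb Z_{(p)}$, the localization sequence then gives $LK(\mathbb Z)=LK(\mathbb Z[1/p])$, with $\pi_0=\mathbb Z_p$ and $\pi_1=\mathbb Z[1/p]^\times\otimes\mathbb Z_p$. It also gives
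$$\tau_{\ge0}\operatorname{cofib}\big(K(\mathbb Z)^\wedge_p\to LK(\mathbb Z)\big)\simeq\Sigma H\mathbb Z_p .$$

**(F3) The prime 2.** Let $p=2$ and $q\in\{3,5\}$. Then $L\mathbb S$ is the fibre of $\psi^q-1$ on $KO_2$ [B], and $LK(\mathbb F_q)$ is the fibre of $\psi^q-1$ on $KU_2$ ([Q], [M, Ch. VIII]). Also $[KO_2,KO_2]=\mathbb Z_2[[\psi^q-1]]$ and $[\Sigma^{-1}KO_2,KO_2]=0$; see [AHR], [HM].

**(F4) Rigidity** [G], [S]. If $A$ is a strictly henselian local ring containing $1/2$, then $K(A)^\wedge_2\simeq ku^\wedge_2$.

**(F5) Grassmannians** [MV, Thm. 4.3.13]. Let $Gr_d$ be the Grassmannian of $d$-planes in $2d$-space. On smooth $\mathbb Z$-schemes, the reduced tautological classes define a motivic equivalence $\operatorname{colim}_dGr_d\to B$.

**(F6) Left Kan extension** (Bhatt–Lurie; see [EHKSY, App. A]). The functor $\Omega^\infty K$ on rings is left Kan extended from smooth $\mathbb Z$-algebras.

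**(F7) The space $BSU$.** The H-spaces $BSU_\otimes$ and $BSU_\oplus$ are $p$-locally equivalent [AP]. The Pontryagin ring $H_*(BSU_\oplus;\mathbb Z)$ is polynomial on even generators [K].

## 3. The obstruction is the number 2

In this section $p=2$. Let $M=S^0\cup_2e^1$ be the Moore spectrum. For any spectrum $Y$ there is an exact sequence
$$0\to\pi_1Y/2\to[M,Y]\to(\pi_0Y)[2]\to0 .$$
Put $o=\Sigma^{-1}\tau_{\ge1}ko$, and let $j:o\to gl_1\mathbb S$ be the real J-homomorphism. Choose a generator $\xi$ of
$$[M,o]=\widetilde{KO}{}^0(\mathbb{RP}^2)=\mathbb Z/4 .$$
The map $m=j\xi:M\to gl_1\mathbb S$ is $-1$ on the bottom cell. For an $E_\infty$-ring $R$, define
$$\omega_R:\ M\xrightarrow{m}gl_1\mathbb S\to gl_1R\xrightarrow{\log}LR .$$
This class is natural in $R$.

**Lemma 3.1.** *If $gl_1R$ splits at 1, then $\omega_R=0$.*

*Proof.* Both $[M,\tau_{\ge2}gl_1R]$ and $[\tau_{\le1}gl_1R,LR]$ vanish. ∎

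**Lemma 3.2.** *For $q=3$ and $q=5$, the class $\omega_{K(\mathbb F_q)}$ is nonzero.*

*Proof.* We compare $\log\circ j$ with the boundary map $\partial:\Sigma^{-1}KO_2\to L\mathbb S$ of (F3). Such comparisons appear in [AHR] and [C].

The map $\log\circ j$ factors through a map $\phi:Lo=\Sigma^{-1}KO_2\to L\mathbb S$. By (F3), $\phi=\partial\circ\Sigma^{-1}u$ for some $u\in\mathbb Z_2[[\psi^q-1]]$. We claim that $u$ is invertible.

The ring $L\mathbb S$ is the equalizer of the $E_\infty$-maps $1$ and $\psi^q$. So the surjection $\partial:\pi_4KO_2\to\pi_3L\mathbb S=\mathbb Z/8$ commutes with $\log$. By (2.3), $\log$ is multiplication by $-1$ on $\pi_4KO_2\subset\pi_4KU_2$. Hence $\log$ is onto on $\pi_3L\mathbb S$. The maps $\pi_3o\to\pi_3\mathbb S\to\pi_3L\mathbb S$ are also onto, so $\phi$ is onto on $\pi_3$.

It follows that $u$ acts on $\pi_4KO_2$ by a 2-adic unit. Since $\psi^q-1$ acts there by the even number $q^2-1$, the constant term of $u$ is odd. This proves the claim. Thus
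$$\omega_{\mathbb S}=\partial(u\xi),\qquad\text{where } u\xi\text{ generates }\widetilde{KO}{}^0(\mathbb{RP}^2).$$

Complexification $c$ gives a map between the two fibre sequences in (F3). The induced map $f:L\mathbb S\to LK(\mathbb F_q)$ sends $1$ to a generator of $\pi_0LK(\mathbb F_q)\cong\pi_0KU_2$. So $f$ is the unit map multiplied by a 2-adic unit, and it suffices to show that $f\omega_{\mathbb S}=\partial(cu\xi)$ is nonzero.

Complexification $\widetilde{KO}{}^0(\mathbb{RP}^2)\to\widetilde{KU}{}^0(\mathbb{RP}^2)=\mathbb Z/2$ is onto, so $cu\xi\ne0$. The operation $\psi^q-1$ is zero on this $\mathbb Z/2$, so $\partial$ is injective on it. ∎

Thus neither $gl_1K(\mathbb F_3)$ nor, by naturality, $gl_1K(\mathbb Z)$ splits at 1.

**Proposition 3.3.** *For every $\mathbb Z[1/2]$-algebra $S$, the class $\omega_{K(S)}$ is the image of $\{2\}\in K_1(S)/2$.*

*Proof.* It suffices to treat $S=\mathbb Z[1/2]$. By (F2),
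$$[M,LK(S)]=S^\times/(S^\times)^2=\{1,-1,2,-2\}.$$
By Lemma 3.2, the element representing $\omega_{K(S)}$ is a nonsquare modulo $3$ and modulo $5$. Only $2$ has both properties. ∎

This is consistent with the known splitting of $gl_1KO$, since $2$ is a square in $\mathbb R$.

**Proof of Theorem B(3).** Put $S=k[1/2]$. For $F\in\{K,LK,U,D\}$, let $F^\flat$ be the sheafification, on the small étale site of $S$, of
$$A\mapsto\tau_{\le1}\operatorname{Map}(M,F(A)).$$
These functors commute with filtered colimits. For $LK$, this holds because $L(-)/2$ does. So the stalks are the values at strictly henselian rings $A$. We make three observations.

* The map $K^\flat\to(LK)^\flat$ is an equivalence, by (F4).
* The sheaf $U^\flat$ is trivial. Indeed, $U(A)$ is 2-connective, so the only possible homotopy group of the stalk is $K_2(A)/2$. By (F4), $[\Sigma M,K(A)]$ has order two. It surjects onto $K_1(A)[2]=\{\pm1\}$ with kernel $K_2(A)/2$, so this kernel is zero.
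* The space $\operatorname{Map}(M,D(A))$ is the groupoid of line bundles with trivialized square. This is already an étale sheaf. Hence $S^\times/(S^\times)^2$ injects into $\pi_0D^\flat(S)$.

By Proposition 3.3 and the map $K^\flat\to D^\flat$, it now suffices to show that $\omega_{K(S)}$ vanishes in $\pi_0(LK)^\flat(S)$.

If $gl_1K(k)$ splits at 1, this follows from Lemma 3.1. Suppose instead that $G\simeq P\oplus U$ on $k$-algebras. The logarithm vanishes on the bounded summand $P(S)$. So $\omega_{K(S)}$ comes from $[M,U(S)]$ along a natural transformation $U\to LK$. It vanishes in $\pi_0(LK)^\flat(S)$ because $U^\flat$ is trivial. ∎

**Remark 3.4.** In [CL, §3.4], $A$ denotes the torsion subgroup of $\pi_0$ of the fibre of $\log$ for $LK(\mathbb Z)$. It is shown there to be $\mathbb Z/2$, $(\mathbb Z/2)^2$ or $\mathbb Z/4$. The proof in [CL, §4.2] that $A=(\mathbb Z/2)^2$ uses "$|A|=4$" without excluding the first case. That is the case which occurs. The group $\pi_0$ is an extension of $\{\pm1\}$ by $\mathbb Z[1/2]^\times\otimes\mathbb Z_2$, and its extension class is $\{2\}$.

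## 4. Proof of Theorem A

Fix $p$. Put $\hat K=K^\wedge_p$ and $C=\operatorname{cofib}(\hat K\to LK)$. We lift $\log:U\to LK$ first to $\hat K$ and then to $SK_{(p)}$, and we show that the lift is a $p$-local equivalence.

In Steps 1–4, presheaves are defined on smooth separated $\mathbb Z$-schemes of finite type. Call a presheaf *motivic* if it is $\mathbb A^1$-invariant and satisfies Nisnevich excision. The presheaves of spaces $X$ and $B$ are motivic. So is any presheaf of spectra obtained from $K$ by applying an exact functor. Motivic presheaves are closed under filtered colimits.

### Step 1. Cohomology of $X$

For a presheaf of spaces $Z$ and a presheaf of spectra $E$, write $E(Z)=\operatorname{map}(\Sigma^\infty_+Z,E)$. Let $|Z|$ be the complex Betti realization. It preserves colimits and finite products, and it inverts motivic equivalences.

There is a natural $E_\infty$-ring map $K(Z)\to KU^{|Z|}$. By (F5), it induces $|B|\simeq BU$. By (2.1), $|X|\times\mathbb{CP}^\infty\simeq BU$. Hence $|X|\simeq BSU$, compatibly with both $\oplus$ and $\otimes$.

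Let $Y$ be a product of Grassmannians. Then $K(Y)$ is a finite free $K(\mathbb Z)$-module on classes of degree zero, and $K_0(Y)\cong KU^0(|Y|)$. The restrictions $K_0(Gr_{d+1}^n)\to K_0(Gr_d^n)$ are onto. So (F5) and the Milnor sequence give
$$\pi_iE(B^n)=\lim_d\ K_0(Gr_d^n)\otimes\pi_iE(\mathbb Z)\qquad\text{for }E=K_{(p)},\ \hat K,\ C. \tag{4.1}$$

**Lemma 4.1.** *We have $\pi_iC(X^n)=0$ for $i=0$ and for $i\ge2$. There are isomorphisms $\pi_1C(X^n)\cong KU_p^0(|X|^n)$, natural for all maps between powers of $X$.*

*Proof.* A generator of $\pi_1C(\mathbb Z)=\mathbb Z_p$ defines a map of $\hat K$-modules $\Sigma\hat K\to C$. We obtain maps, natural in $Z$,
$$\pi_1C(Z)\longleftarrow\pi_0\hat K(Z)\longrightarrow KU_p^0(|Z|).$$
For $Z=B^n$, (4.1) and (F2) show that both are isomorphisms and that the stated vanishing holds. These properties pass to the retract $X^n$. ∎

### Step 2. Lifting to $\hat K$

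**Proposition 4.2.** *We have $[U,C]=0$. Hence $\log:U\to LK$ lifts to a map $\hat\ell:U\to\hat K$.*

*Proof.* Let $\langle n\rangle\in\mathrm{Fin}_*$ be the pointed set with $n$ non-base elements. By Segal's recognition theorem, $\operatorname{Map}(U,C)$ is the space of natural transformations on $\mathrm{Fin}_*$
$$X^n=\Omega^\infty(\langle n\rangle\wedge U)\longrightarrow\Omega^\infty(\langle n\rangle\wedge C).$$
By adjunction, this is the space of natural transformations $\langle n\rangle^\vee\to C(X^n)$ on $\mathrm{Fin}_*^{op}$. Here $\langle n\rangle^\vee$ is the Spanier–Whitehead dual of $\Sigma^\infty\langle n\rangle$.

The source is connective. By Lemma 4.1, we may therefore replace the target by $\Sigma HA^n$, where $A^n=KU_p^0(BSU_\otimes^n)$. Extending scalars to $H\mathbb Z$ gives
$$[U,C]=\operatorname{Ext}^1(t,A),\qquad t\langle n\rangle=\operatorname{Map}_*(\langle n\rangle,\mathbb Z),$$
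with Ext taken in functors $\mathrm{Fin}_*^{op}\to\mathrm{Ab}$.

Let $0\to A\to N\to t\to0$ be an extension, and choose $v\in N\langle1\rangle$ lifting $1$. For $I\subset\{1,\dots,n\}$, let $v_I\in N\langle n\rangle$ be its pullback along the characteristic function of $I$. Then
$$c=v_{\{1,2\}}-v_{\{1\}}-v_{\{2\}}\in A^2$$
is a symmetric 2-cocycle for the H-space $BSU_\otimes$. Changing $v$ changes $c$ by an arbitrary coboundary. If $c=0$, then $v_{I\sqcup I'}=v_I+v_{I'}$, and sending the $i$-th basis vector of $t\langle n\rangle$ to $v_{\{i\}}$ splits the extension. So it suffices to show that every symmetric 2-cocycle is a coboundary.

This assertion depends only on the $p$-local H-space, so by (F7) we may use $BSU_\oplus$. The ring $\Lambda=KU_0(BSU_\oplus)$ is polynomial over $\mathbb Z$, since its associated graded for the skeletal filtration is polynomial by (F7). Let $\epsilon$ be its augmentation. We have $A^n=\operatorname{Hom}(\Lambda^{\otimes n},\mathbb Z_p)$. A symmetric cocycle $c$ makes $\Lambda\oplus\mathbb Z_p$ a commutative ring, with product
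$$(a,s)(b,s')=\big(ab,\ \epsilon(a)s'+\epsilon(b)s+c(a,b)\big)$$
and unit $(1,-c(1,1))$. Since $\Lambda$ is polynomial, the projection to $\Lambda$ has a ring section $a\mapsto(a,g(a))$. Then
$$c(a,b)=g(ab)-\epsilon(a)g(b)-\epsilon(b)g(a),$$
so $c$ is a coboundary. ∎

### Step 3. Lifting to $SK_{(p)}$

We need a standard fact from rational homotopy theory.

**Lemma 4.3.** *For 2-connective spectra $Y$, the counit $\mathbb Q\otimes\Sigma^\infty\Omega^\infty Y\to\mathbb Q\otimes Y$ has a natural section.*

*Proof.* Both functors factor through rationalization and preserve sifted colimits. Rational 2-connective spectra are freely generated under sifted colimits by the spectra $\Sigma^2HV$, with $V$ in the ordinary category of finite-dimensional $\mathbb Q$-vector spaces. So it suffices to construct the section on that category.

There the fibre of the counit has homotopy groups $\operatorname{Sym}^nV$ in degree $2n$, for $n\ge2$. The mapping spectrum from the functor $HV$ to the functor $H\operatorname{Sym}^nV$ is zero for $n\geq 2$, because the natural endomorphism $2$ of $V$ acts on it both as $2$ and as $2^n$. By the Postnikov tower of the fibre, the obstruction to a section vanishes. ∎

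Let $Q$ be a Zariski sheaf of rational spectra. By (2.2), $[U,Q]=[\tau_{\ge2}U,Q]$. Applying Lemma 4.3 to $\tau_{\ge2}U$ shows that the forgetful map $[U,Q]\to[\Sigma^\infty X,Q]$ has a retraction $\rho$, natural in $Q$.

Let $\hat\lambda\in[\Sigma^\infty X,\hat K]$ underlie $\hat\ell$. By naturality of the logarithm under Betti realization,
$$\hat\ell:\ 1+SK_0(Gr_d)\longrightarrow K_0(Gr_d)\otimes\mathbb Z_p$$
is given by (2.3). That formula has rational coefficients, so the values lie in $K_0(Gr_d)\otimes\mathbb Z_{(p)}$. The group $[\Sigma^\infty X,E]$ is a summand of $\pi_0E(B)$, naturally in $E$. So by (4.1), $\hat\lambda$ comes from a class $\lambda\in[\Sigma^\infty X,K_{(p)}]$.

Let $\lambda_{\mathbb Q}$ be the image of $\lambda$ in $[\Sigma^\infty X,\mathbb Q\otimes K]$. By naturality of $\rho$, the classes $\rho(\lambda_{\mathbb Q})\in[U,\mathbb Q\otimes K]$ and $\hat\ell\in[U,\hat K]$ have the same image in $[U,\mathbb Q\otimes\hat K]$. The arithmetic square
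$$K_{(p)}\simeq\hat K\times_{\mathbb Q\otimes\hat K}(\mathbb Q\otimes K)$$
therefore gives a lift $U\to K_{(p)}$ of $\hat\ell$. Finally, $\operatorname{Map}(U,D_{(p)})$ is contractible by (2.2), since $D_{(p)}$ is a 1-truncated sheaf of connective spectra. We obtain a lift of the logarithm
$$\ell:U_{(p)}\to SK_{(p)} .$$

### Step 4. The lift is an equivalence

First consider $J=SK_0(Gr_d)$. Let $F^i\subset K_0(Gr_d)$ consist of the classes with $\operatorname{ch}_n=0$ for $n<i$. This filtration is finite and multiplicative, and $F^2=J$. For $i\ge2$, formula (2.3) shows that $\ell$ carries $1+F^i$ into $F^i_{(p)}$. It also shows that $\ell$ induces multiplication by $1-p^{i-1}$ on
$$(1+F^i)/(1+F^{i+1})\cong F^i/F^{i+1}.$$
These integers are $p$-local units, so
$$\ell:(1+J)_{(p)}\xrightarrow{\ \sim\ }J_{(p)} . \tag{4.2}$$

Now let $Y$ be smooth, $n\ge1$, and $\Pi=\pi_nX(Y)$. The structures $\oplus$ and $\otimes$ induce the same group law on $\Pi$. So $\ell$ induces an endomorphism of $\Pi_{(p)}$.

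Let $x\in\Pi$. By (F5), $B$ is the filtered colimit, in presheaves, of the motivic localizations of the $Gr_d$. So the image of $x$ in $\pi_nB(Y)$ comes from a map $f:S^n\wedge Y_+\to Gr_d$ in the pointed motivic homotopy category. Since $X$ is a retract of $B$, the element $x$ lies in the image $I$ of
$$f^*:J=[Gr_d,X]_*\to\Pi .$$
The map $f^*$ is a homomorphism for both group laws on $J$. It commutes with $\ell$, because $X$ and $\Omega^\infty SK_{(p)}$ are motivic. By (4.2), $\ell(I_{(p)})=I_{(p)}$.

The module $I_{(p)}$ is finitely generated over $\mathbb Z_{(p)}$, so this surjective endomorphism is bijective. Every element of $\Pi_{(p)}$ lies in such a submodule. Hence $\ell$ is bijective on $\Pi_{(p)}$.

Thus $\ell$ is an equivalence on pointwise 2-connective covers. Its source and target are sheaves of connective spectra, so (2.2) shows that $\ell$ is an equivalence.

### Step 5. All rings

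By (2.1), $X$ is a retract of $\Omega^\infty K$. By (F6), it is therefore left Kan extended from smooth $\mathbb Z$-algebras.

The category of smooth $\mathbb Z$-algebras mapping to a given ring has finite coproducts, so it is sifted. On connective spectra, $\Omega^\infty$ is conservative and preserves sifted colimits. Hence $U$ and $SK$ are left Kan extended from smooth $\mathbb Z$-algebras, and so are their localizations.

Thus $\ell$ extends to an equivalence on all rings. It still lifts the logarithm, because a map $U\to LK$ is determined by its restriction to smooth algebras.

### Step 6. Localization is necessary

An equivalence $U\simeq SK$ would realize to an H-equivalence $\varphi:BSU_\otimes\to BSU_\oplus$. The following standard calculation rules this out.

The primitives of $H^{2i}(BSU_\otimes;\mathbb Q)$ are spanned by $\operatorname{ch}_i\ln(1+y)$, where $1+y$ is the universal class and $\ln$ is the usual power series. So $\operatorname{ch}_i\varphi(1+y)=a_i\operatorname{ch}_i\ln(1+y)$. Evaluating on $S^{2i}$ gives $a_i=\pm1$.

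Now $\widetilde{KU}{}^0(\mathbb{HP}^2)$ has a basis $y,y^2$ with $\operatorname{ch}y=z+z^2/12$, where $z$ generates $H^4$. Then $\varphi(1+y)=a_2y+by^2$ for an integer $b$, and comparing $\operatorname{ch}_4$ gives
$$a_2/12+b=-5a_4/12 .$$
So $12$ divides $a_2+5a_4$, which is impossible. This proves Theorem A. ∎

## 5. The $k$-invariant

For an abelian group $A$, regard $\underline A$ as the presheaf of discrete spectra $S\mapsto H^0(\operatorname{Spec}S,A)$. It is the sheafification of the constant presheaf for covers by finite disjoint unions. So on $k$-algebras
$$[\underline A,F]=[HA,F(k)] \tag{5.1}$$
whenever $F$ preserves finite products of rings.

As in [CL], we use the Euler characteristic $\operatorname{pic}\to G$, where $\operatorname{pic}(S)$ is the Picard spectrum of the derived category of $S$. The composite $\operatorname{pic}(S)\to P(S)$ is an isomorphism on $\pi_1$. On $\pi_0$ it is the surjection $\Sigma^n\mathcal L\mapsto(-1)^n[\mathcal L]$. Its fibre is therefore $\underline{\mathbb Z}$, generated by $\Sigma^2S$. Passing to fibres over $P$ gives a map
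$$\sigma:\underline{\mathbb Z}\to U .$$

The degree map and $r$ send the sequence $\underline{\mathbb Z}\to\operatorname{pic}\to P$ to the sequence $\underline{\mathbb Z}\xrightarrow{2}\underline{\mathbb Z}\to\underline{\mathbb Z/2}$, by the identity on the first term. So the boundary map of the former is $\beta r$, and
$$\kappa=\Sigma\sigma\circ\beta\circ r . \tag{5.2}$$
In particular $2\kappa=0$. By Theorem B(3) with $k=\mathbb Z$, we have $\kappa\ne0$.

Now let $p=2$ and $E=LK(\mathbb Z)$, and evaluate all sheaves at $\mathbb Z$. Here $U(\mathbb Z)=\tau_{\ge2}G(\mathbb Z)$. For every bounded above spectrum $Y$, the boundary map
$$\partial:[Y,\tau_{\le1}E]\to[Y,\Sigma\tau_{\ge2}E] \tag{5.3}$$
is bijective. Taking $Y=\Sigma H\mathbb Z$, we find a unique $a\in\pi_1E$ with $\partial a=\Sigma(\log\circ\sigma)$.

**Lemma 5.1.** *We have $a\equiv\{2\}\pmod{2\pi_1E}$.*

*Proof.* Naturality of Postnikov towers and (5.2) give
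$$\partial\circ\tau_{\le1}\log=\Sigma\log\circ\kappa=\partial\circ a\beta r .$$
By (5.3) with $Y=P(\mathbb Z)$, we get $\tau_{\le1}\log=a\beta r$.

Precompose this equality with $m:M\to P(\mathbb Z)$ from §3. We obtain an equality in
$$[M,\tau_{\le1}E]=[M,E]=\pi_1E/2 .$$
The left side is $\omega_{K(\mathbb Z)}$, which is $\{2\}$ by Proposition 3.3. The class $rm$ generates $H^0(M;\mathbb Z/2)$, so $\beta rm$ generates $H^1(M;\mathbb Z)$. Hence the right side is the class of $a$. ∎

**Proof of Theorem B(1).** We have already shown that $\kappa$ has order two.

Maps out of $H\mathbb Z/2$ depend only on the 2-completion of the target. By (F2), $SK(\mathbb Z)\to\tau_{\ge2}E$ is a 2-completion. Since $\ell$ lifts $\log$, the class $\Sigma(\ell\sigma)\circ\beta$ maps to $\partial a\beta=e(a)$. By Lemma 5.1, $e(a)=e(\{2\})$. Using (5.1), we conclude that
$$\Sigma(\ell\sigma)\circ\beta=e_2 . \tag{5.4}$$
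With (5.2), this identifies $\kappa$ with $e_2r$ at the prime 2. At odd primes both maps vanish. The description of $G_{(p)}$ now follows from Theorem A. ∎

**Proof of Theorem B(2).** The ring $k$ is an algebra over $\mathcal O=\mathbb Z[\sqrt2]$. Since $\mathcal O/(\sqrt2)=\mathbb F_2$, the localization sequence shows that $\tau_{\ge2}K(\mathcal O)\to\tau_{\ge2}K(\mathcal O[1/2])$ is a 2-local equivalence. Over $\mathcal O[1/2]$,
$$e(\{2\})=e(2\{\sqrt2\})=0 .$$
So $e_2$ vanishes in $[H\mathbb Z/2,\Sigma SK(\mathcal O)]$, and hence in $[H\mathbb Z/2,\Sigma SK(k)]$.

By (5.4) and Theorem A, $\Sigma\sigma\circ\beta$ vanishes in $[H\mathbb Z/2,\Sigma U(k)]$. By (5.1) and (5.2), $\kappa$ vanishes on $k$-algebras. ∎

## 6. Proof of Corollary C

(1) These rings have $SK_0=SK_1=0$; for rings of integers, the vanishing of $SK_1$ is due to Bass, Milnor and Serre [BMS]. Thus $P(S)=\tau_{\le1}G(S)$ and $U(S)=\tau_{\ge2}G(S)$. The rings are normal domains, so Theorem B(2) and B(3) give the claim.

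(2) By Theorems A and B,
$$G(S)_{(p)}\simeq P(S)_{(p)}\oplus SK(S)_{(p)} .$$
For $p=2$, this uses that $2=0$ is a square in $S$. The second summand is a module over $K(\mathbb F_p)_{(p)}=H\mathbb Z_{(p)}$, so it has the stated form.

The $k$-invariant of the first summand is determined by the action of $\eta$ on $\pi_0$. This action is zero for odd $p$. For $p=2$, the map $\operatorname{pic}(S)\to P(S)$ is onto on $\pi_0$. On $\operatorname{pic}(S)$, the class $\eta$ acts by the Koszul sign, which is trivial in characteristic 2.

(3) By Lemma 5.1, $a\in\mathbb Z[1/2]^\times\otimes\mathbb Z_2$ has infinite order. By (5.3), so does $\sigma\in[H\mathbb Z,U(\mathbb Z)]$. The image of $\sigma$ in $[H\mathbb Z,G(\mathbb Z)]$ is $[\Sigma^2\mathbb Z]$ by construction. The kernel of $[H\mathbb Z,U(\mathbb Z)]\to[H\mathbb Z,G(\mathbb Z)]$ is a quotient of $[\Sigma H\mathbb Z,P(\mathbb Z)]=\mathbb Z/2$. Hence $[\Sigma^2\mathbb Z]$ has infinite order. ∎
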